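\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem,hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}_{\mathrm{sc}}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\intercal}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bT}{\bm{T}}
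\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\bP}{\bm{\Pi}}
\newcommand{\tR}{\widetilde{\bm{R}}}
\newcommand{\tQ}{\widetilde{\bm{Q}}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\coff}{c_{\mathrm{off}}}
\newcommand{\cdiag}{c_{\mathrm{diag}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A second-order replica formula for sublinear-rank symmetric matrix factorization}
\author{Claude}
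\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayes-optimal inference of an $N\times M$ matrix with i.i.d.\ bounded centered entries from its Gram matrix observed in Gaussian noise. Barbier, Ko, and Rahman proved, under two analytic hypotheses, that the free entropy converges to the rank-one replica formula when $M=\ro(\sqrt{\ln N})$, and conjectured the same for $M=\ro(N)$. We determine the next term of the expansion in the entire sublinear range. For almost every signal-to-noise ratio, the deviation from the rank-one formula is of exact order $M/N$, and we give it in closed form with a power-saving remainder that is uniform in the rank. It consists of a term for each pair of columns, a term for each column, and the entropy of the symmetry group of the model. The conjecture follows, without the analytic hypotheses. For ranks up to a small power of $N$, the formula gives the unnormalized mutual information up to $\ro(1)$. The proof combines a cavity method on columns with a cavity method on single entries.
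\end{abstract}

\section{Introduction}\label{s1}

When many independent rank-one signals are superposed in a single noisy matrix, each one acts as additional noise for the others. A basic question of high-dimensional inference is how much information this interference destroys. We answer it for the \textit{spiked Wigner model}
\begin{equation}\label{model}
\bY=\sqrt{\frac{\lambda}{N}}\bX_0\bX_0^\tp+\bZ .
\end{equation}
Here, the signal $\bX_0\in\R^{N\times M}$ has law $\pP_{X,N,M}$, the parameter $\lambda\ge0$ is the signal-to-noise ratio (SNR), and $\bZ$ is symmetric with independent entries $\bZ_{ii}\sim\mathcal N(0,2)$ and $\bZ_{ij}\sim\mathcal N(0,1)$ for $i<j$.

Our object of study is the \textit{free entropy}
\begin{equation*}
F_{N,M}(\lambda):=\frac1{NM}\E\ln\int\exp\Big(\frac12\sqrt{\frac\lambda N}\Tr\bY\bX\bX^\tp-\frac{\lambda}{4N}\|\bX\bX^\tp\|_\rF^2\Big)\de\pP_{X,N,M}(\bX).
\end{equation*}
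If the entries of $\bX_0$ are i.i.d.\ and centered, with variance $\rho$ and fourth moment $\mu_4$, it determines the mutual information through
\begin{equation}\label{MI}
I(\bX_0;\bY)=\frac{\lambda M}{4}\big(\mu_4+(N+M-2)\rho^2\big)-NMF_{N,M}(\lambda).
\end{equation}

At rank one, the free entropy converges to a scalar variational formula $\phi(\lambda)$ \cite{DAM,BDM,LM,EK}. A matrix-valued formula holds at fixed rank \cite{LM}, and the estimates of Reeves \cite{Reeves} extend it to $M=\ro(N^{1/20})$. Pourkamali, Barbier, and Macris \cite{PBM} predicted that for i.i.d.\ signals the limit equals $\phi(\lambda)$ at sublinear rank. Barbier, Ko, and Rahman \cite{BKR} proved this for $M=\ro(\sqrt{\ln N})$ and conjectured it for $M=\ro(N)$. They assume that the finite-rank formulae are analytic away from one point and that the scalar channel satisfies a monotonicity condition. Their reduction to rank one was recently carried over to tensors of fixed rank \cite{HR}. A different picture is predicted at linear rank \cite{BCKO}.

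The interference between columns is invisible in these limits, and to see it one needs the next order. At rank one, the $1/N$ correction was computed by El Alaoui, Krzakala, and Jordan \cite{EKJ,EKJ2} below the reconstruction threshold. The preprint \cite{EKJ} also treats asymmetric priors above the threshold and leaves symmetric priors open, because the overlap then fails to concentrate at one point. This obstruction is present for every prior once $M\ge2$, since columns can be permuted. At fixed rank and low SNR, the limit law of the log-likelihood ratio was found by Jung, Chung, and Lee \cite{JCL}. We compute the correction at every rank $1\le M=\ro(N)$, on both sides of the threshold, for symmetric and asymmetric priors alike.

As in \cite{EKJ}, we start from Guerra's sum rule \cite{Guerra,KXZ}, which expresses the correction through the fluctuations of the overlap. The classical way to compute these is Talagrand's cavity method \cite{Tal}, in which one row is removed. In our setting, the error in the resulting cavity field has size $M/\sqrt N$, which need not be small. We therefore use two other cavities, whose errors are governed by $M/N$ alone. Removing a \emph{column} reduces the law of one posterior column to a rank-one partition function. We bound it by the Franz--Parisi argument of El Alaoui and Krzakala \cite{EK}, supplemented by the Shannon--Stam inequality and by identification through cumulants, as in independent component analysis \cite{Comon}. Removing a \emph{single entry} then gives quadratic equations for the overlap matrices. To linearize these, we must exclude a small number of large singular values. For this we perturb the model by side information, as in \cite{Bar,BKR}, and combine a martingale inequality in the spirit of \cite{Pisier} with Widman's hole-filling iteration \cite{Widman}.

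\section{Setting and main results}\label{s2}

\subsection{The sublinear-rank spiked Wigner model to second order}\label{s2.1}

Let $\pP_X$ be a law on $\R$ with second moment $\rho$. For independent $x_0\sim\pP_X$ and $z\sim\mathcal N(0,1)$, define the rank-one \textit{replica symmetric potential} and its supremum by
\begin{gather*}
\psi(r):=\E\ln\int e^{\sqrt r zx+rx_0x-rx^2/2}\,\de\pP_X(x),\\
F_1^{\mathrm{RS}}(p,\lambda):=\psi(\lambda p)-\frac{\lambda p^2}{4},\qquad\phi(\lambda):=\sup_{p\in[0,\rho]}F_1^{\mathrm{RS}}(p,\lambda).
\end{gather*}
We call $\lambda>0$ \textit{regular} if the supremum is attained at a unique point $q$ and $\partial_p^2F_1^{\mathrm{RS}}(q,\lambda)<0$. Let $\mathsf m$ and $\mathsf v$ then be the conditional mean and variance of $x_0$ given $\sqrt{\lambda q}\,x_0+z$, and put
\begin{equation*}
v:=\rho-q,\qquad\gamma_0:=\operatorname{Var}(\mathsf m^2),\qquad\gamma_1:=\E[\mathsf m^2\mathsf v],\qquad\gamma_2:=\E[\mathsf v^2].
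\end{equation*}
The two constants in our formula are
\begin{align}
\coff&:=\frac12\left[\frac{\lambda(\rho^2-v^2)}{1-\lambda v^2}+\ln\frac{1-\lambda v^2}{(1-\lambda v\rho)(1-\lambda v(v-q))}\right],\label{coff}\\
\cdiag&:=\frac14\left[\frac{\lambda(\gamma_0+4\gamma_1)}{1-\lambda\gamma_2}+\ln\frac{1-\lambda\gamma_2}{(1-\lambda\gamma_2+\lambda\gamma_1)^2}\right].\label{cdiag}
\end{align}
Finally, let $\cS:=\{-1,1\}$ if $\pP_X$ is symmetric and $\cS:=\{1\}$ otherwise. Let $\cG_M$ be the group of $M\times M$ permutation matrices with signs in $\cS$, and set
\begin{equation*}
S_M:=\one_{q>0}\ln|\cG_M|=\one_{q>0}\ln\big(|\cS|^MM!\big).
\end{equation*}

\begin{theorem}[Second-order replica formula]\label{thm1}
Suppose that:
\begin{enumerate}[label=\upshape(H\arabic*),ref=(H\arabic*)]
\item\label{H1} The entries of $\bX_0$ are i.i.d.\ with law $\pP_X$.
\item\label{H2} The law $\pP_X$ is centered, has variance $\rho>0$, and is supported in a bounded interval $[-D,D]$.
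\end{enumerate}
Then almost every $\lambda>0$ is regular. For each regular $\lambda$, the constants $\coff,\cdiag$ are finite and positive, and there is $C=C(\pP_X,\lambda)$ such that for all $1\le M\le N$,
\begin{equation}\label{main}
\left|NM\big(F_{N,M}(\lambda)-\phi(\lambda)\big)-\binom M2\coff-M\cdiag-S_M\right|\le CM^2\Big(\frac MN\Big)^{1/40}.
\end{equation}
In particular, if $M\to\infty$ and $M=\ro(N)$, then
\begin{equation*}
F_{N,M}(\lambda)=\phi(\lambda)+\Big(\frac{\coff}{2}+\ro(1)\Big)\frac MN .
\end{equation*}
\end{theorem}

The leading order contains the main theorem of \cite{BKR} and its conjectured extension.

\begin{corollary}[Rank-one formula at all sublinear ranks]\label{cor1}
Assume \ref{H1}, \ref{H2}, and $M=\ro(N)$. Then $F_{N,M}(\lambda)\to\phi(\lambda)$ for every $\lambda\ge0$. If $\lambda>0$ and the maximizer $q$ is unique, then also
\begin{equation*}
\frac1{N^2M}\E\big\|\bX_0\bX_0^\tp-\E[\bX_0\bX_0^\tp\mid\bY]\big\|_\rF^2\longrightarrow\rho^2-q^2 .
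\end{equation*}
\end{corollary}

Some remarks on the scope of Theorem \ref{thm1} are in order.
\begin{enumerate}
\item The right-hand side of \eqref{main} tends to zero when $M=\ro(N^{1/81})$. In this range, which contains that of \cite{BKR}, equation \eqref{MI} gives $I(\bX_0;\bY)$ itself up to $\ro(1)$.
\item At $M=1$, the constant $\cdiag$ is that of \cite{EKJ}, apart from a term arising there because the diagonal of $\bY$ is discarded. In the symmetric case left open in \cite{EKJ}, one must add $\ln2$.
\item Regularity cannot simply be dropped. If $q=0$, the three correction terms sum to $-\frac14M^2\ln(1-\lambda\rho^2)$. For the Rademacher prior, every $\lambda<1$ is regular with $q=0$ \cite{DAM}. Since $F_{N,M}$ increases with $\lambda$, it follows that $(F_{N,M}(1)-\phi(1))N/M\to\infty$ whenever $M=\ro(N)$. We do not identify the correction at non-regular SNRs.
\item We have not optimized the exponent $1/40$. We expect that it can be replaced by $1$, but our method does not reach this.
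\end{enumerate}

From now on, we assume \ref{H1} and \ref{H2}, fix a regular $\lambda$, and write
\begin{equation*}
\alpha:=M/N,\qquad\delta:=\alpha^{1/6}.
\end{equation*}
Constants $C$, and those implied by $\rO(\cdot)$, depend only on $\pP_X$ and $\lambda$. Since $0\le F_{N,M}\le C$ by \eqref{MI}, the bound \eqref{main} is trivial when $\alpha$ is bounded below. We therefore take $\alpha$ smaller than a suitable constant. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has probability at most $C_p\alpha^p$ for every $p$, uniformly in the other parameters. Note that this does not permit a union bound over all $M$ columns.

Appendix \ref{appA} shows that almost every SNR is regular, that $\psi$ is smooth, increasing, and convex, and that
\begin{equation}\label{scalar}
\begin{gathered}
2\psi'(\lambda q)=\E[\mathsf m^2]=q,\qquad\lambda\gamma_2<1,\qquad0<\lambda v\rho<1,\\
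F_1^{\mathrm{RS}}(p,\lambda)\le\phi(\lambda)-(p-q)^2/C\quad\text{for bounded }p\ge0 .
\end{gathered}
\end{equation}

\subsection{Localizing the columns of the overlap matrix}\label{s2.2}

For $t\in[0,\lambda]$ and $0\le\eps\le\alpha^{3/4}$, let $h:=(\lambda-t)q+\eps$ and consider the \textit{interpolating model}
\begin{equation}\label{interp}
\bY=\sqrt{\frac tN}\bX_0\bX_0^\tp+\bZ,\qquad\bW=\sqrt h\,\bX_0+\widetilde\bZ,
\end{equation}
where $\widetilde\bZ$ has independent standard Gaussian entries. Its Hamiltonian is
\begin{equation*}
H(\bX;\bY,\bW):=\frac12\sqrt{\frac tN}\Tr\bY\bX\bX^\tp-\frac t{4N}\|\bX\bX^\tp\|_\rF^2+\sqrt h\Tr\bW\bX^\tp-\frac h2\|\bX\|_\rF^2 .
\end{equation*}
We write $\cZ_M(\bY,\bW):=\int e^{H}\de\pP_{X,N,M}$ and $\Phi_M(t,\eps):=\E\ln\cZ_M$, so that $\Phi_M(\lambda,0)=NMF_{N,M}(\lambda)$. We call $\eps$ \textit{admissible} if $\alpha^{9/10}\le\eps\le\alpha^{3/4}$.

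The \textit{replicas} $\bX_1,\bX_2,\ldots$ are conditionally independent samples from the posterior, and $\E$ includes the average over them. Given the data, $\bX_0,\bX_1,\ldots$ are i.i.d., which is the \textit{Nishimori identity}. The overlap matrices and their centerings are
\begin{equation*}
\bR_{ab}:=\frac1N\bX_a^\tp\bX_b,\qquad\tR_{ab}:=\bR_{ab}-\Sigma_{ab}I_M,\qquad\Sigma_{ab}:=q+v\one_{a=b}.
\end{equation*}
Guerra's sum rule, recalled in \S\ref{s3.1}, reads
\begin{equation}\label{sumrule}
\Phi_M(t,\eps)=NM\Big(\psi(\lambda q+\eps)-\frac{tq^2}4\Big)+\frac N4\int_0^t\E\|\tR_{12}\|_\rF^2\,\de t' .
\end{equation}

Let $\be_k$ be the $k$th basis vector of $\R^M$. For $\bc\in\R^M$, put
\begin{equation*}
c^*:=\max\big(\{0\}\cup\{\varsigma c_\ell:\varsigma\in\cS,\ \ell\le M\}\big),\qquad d(\bc):=\big|\|\bc\|-q\big|+\|\bc\|-c^* .
\end{equation*}
Thus $d(\bc)=0$ exactly when $\bc=\varsigma q\be_\ell$ for some $\varsigma\in\cS$ and some $\ell$. The next three results are proven in Section \ref{s4}. The first says that when $q>0$, a posterior column correlates with one planted column rather than with a mixture of several.

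\begin{proposition}[Localization]\label{propLoc}
For all $t,\eps$ as above and each $k\le M$, w.o.p.\ $d(\bR_{12}\be_k)\le C\delta$.
\end{proposition}

An admissible perturbation selects the label and the sign of this column. The information spent on the selection is the origin of $S_M$.

\begin{proposition}[Alignment]\label{propAlign}
For admissible $\eps$, all $t$, and each $k\le M$, we have $\E(\bR_{12})_{kk}=q+\rO(\delta)$, and w.o.p.\ $\|\tR_{12}\be_k\|\le C\alpha^{1/14}$.
\end{proposition}

\begin{proposition}[Cost of the side information]\label{propCost}
For admissible $\eps$,
\begin{equation*}
\Phi_M(\lambda,\eps)=\Phi_M(\lambda,0)+\tfrac12NM\eps q-S_M+\rO(NM\eps\delta).
\end{equation*}
\end{proposition}

\subsection{Computing the overlap fluctuations via the entrywise cavity method}\label{s2.3}

For random matrices with $M$ columns, we use the normalized trace and Schatten norms
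\begin{equation*}
\tau(\,\cdot\,):=\frac1M\E\Tr(\,\cdot\,),\qquad\|\bA\|_p:=\tau\big((\bA^\tp\bA)^{p/2}\big)^{1/p}.
\end{equation*}
These norms satisfy H\"older's inequality, and conditional expectations contract them. We set
\begin{equation*}
\sigma^2:=\|\tR_{12}\|_2^2+\alpha,\qquad\bQ:=\E[\bR_{12}\mid\bY,\bW].
\end{equation*}
The matrix $\bQ$ is symmetric positive semidefinite. The following results are proven in Section \ref{s5}.

\begin{proposition}[Second moment]\label{prop2}
There is a function $V(t)$, not depending on $\eps$, with $0\le V\le C\alpha$ and
\begin{equation}\label{intV}
\frac{NM}4\int_0^\lambda V(t)\,\de t=\binom M2\coff+M\cdiag,
\end{equation}
such that for admissible $\eps$ and all $t$,
\begin{equation*}
\big|\|\tR_{12}\|_2^2-V(t)\big|\le C\alpha^{1/20}\sigma^2+C\sigma\|\tR_{12}\|_4^2 .
\end{equation*}
\end{proposition}

A matrix with short columns may still have a few large singular values, so Proposition \ref{propAlign} does not control the last term. We first reduce it to posterior (thermal) fluctuations.

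\begin{proposition}[Fourth moment]\label{prop4}
For admissible $\eps$ and all $t$,
\begin{equation*}
\|\tR_{12}\|_4^4\le C\|\bR_{12}-\bQ\|_4^4+C\alpha^{1/20}\sigma^2 .
\end{equation*}
\end{proposition}

The thermal term is then controlled on average over the perturbation.

\begin{theorem}[Variance of the overlap matrix]\label{thm2}
Let $\eta:=\alpha^{37/40}$ and $K:=\lceil\alpha^{-1/20}\rceil$. For every $t\in[0,\lambda]$, the average of $\big|\|\tR_{12}\|_2^2-V(t)\big|$ over $\eps\in\{j\eta:2K\le j<4K\}$ is at most $C\alpha^{41/40}$.
\end{theorem}

\section{Standard prerequisites: Interpolation and concentration}\label{s3}

\subsection{Differentiating a Gaussian channel}\label{s3.1}

Consider a Gaussian channel $\by=\theta_s(\bX_0)+\bz$ in a Euclidean space, with $\theta_s$ bounded and smooth in $s$. Let $\cZ:=\int e^{\by\cdot\theta_s-\|\theta_s\|^2/2}\de\pP$, where $\pP$ is the prior. Let $\E_s$ be the expectation over data and replicas, and let $\mathcal K_{ab}:=\theta_s(\bX_a)\cdot\theta_s(\bX_b)$. Given $n$, define symmetric weights on pairs of distinct indices in $\{1,\ldots,n+2\}$ by
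\begin{equation*}
w_{ab}=1,\quad w_{a,n+1}=1-n,\quad w_{a,n+2}=0\quad(a,b\le n),\qquad w_{n+1,n+2}=\tbinom n2 .
\end{equation*}

\begin{lemma}[Derivative formulae]\label{lemDer}
For a bounded function $f$ of $\bX_1,\ldots,\bX_n$,
\begin{equation*}
\frac{\de}{\de s}\E_s\ln\cZ=\frac12\E_s\partial_s\mathcal K_{12},\qquad\frac{\de}{\de s}\E_sf=\sum_{a<b}w_{ab}\,\E_s[f\,\partial_s\mathcal K_{ab}].
\end{equation*}
\end{lemma}

\begin{proof}
The density of $\by$ with respect to the law of $\bz$ is $\cZ$. Writing $L(\bX):=e^{\bz\cdot\theta_s(\bX)-\|\theta_s(\bX)\|^2/2}$ and $\cZ=\int L\,\de\pP$, the two expectations are therefore
\begin{equation}\label{null}
\E_{\bz}[\cZ\ln\cZ]\qquad\text{and}\qquad\E_{\bz}\Big[\cZ^{1-n}\int f\prod_{a\le n}L(\bX_a)\,\de\pP^{\otimes n}\Big].
\end{equation}
Differentiate and integrate by parts in $\bz$. The terms $\partial_s\mathcal K_{aa}$ cancel against the normalization of $L$. In the second expression, the remaining terms pair two factors $L(\bX_a)$, or one factor with $\cZ^{1-n}$, or $\cZ^{1-n}$ with itself. These have weights $1$, $1-n$, and $\binom n2$. In the first expression, only the last kind occurs, with weight $\frac12$.
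\end{proof}

In the model \eqref{interp}, $\mathcal K_{12}=\frac{tN}2\|\bR_{12}\|_\rF^2+hN\Tr\bR_{12}$. Hence $\partial_t\Phi_M=\frac N4\E\|\tR_{12}\|_\rF^2-\frac14NMq^2$. The entries decouple at $t=0$, and \eqref{sumrule} follows.

\subsection{Concentration of measure}\label{s3.2}

We use two standard facts. First, let $f$ be a convex $L$-Lipschitz function of independent variables, each of which is either bounded by $D$ or Gaussian with variance at most $2$. Gaussian concentration and Talagrand's inequality \cite{Led}, applied in turn, give
\begin{equation}\label{conc}
\pP(|f-\E f|>u)\le Ce^{-u^2/(CL^2)}.
\end{equation}
Second, by \cite[Thm.~4.6.1]{Ver}, with probability at least $1-2e^{-u^2}$,
\begin{equation}\label{cov}
\|\tR_{11}\|_{\mathrm{op}}\le C\max(\omega,\omega^2),\qquad\omega:=(\sqrt M+u)/\sqrt N .
\end{equation}

Let $\cE$ be the event that each of the boundedly many replicas under consideration satisfies $\|\bX_a\|_{\mathrm{op}}^3\le CN^{3/2}$, and that the posterior average of $\|\bX\|_{\mathrm{op}}^3$ obeys the same bound. By \eqref{cov} and Markov's inequality, $\pP(\cE^c)\le Ce^{-N/2}$. All our random variables have moments polynomial in $N$. Thus $\cE^c$ contributes $\rO(e^{-N/C})$ to expectations, which is smaller than any power of $\alpha\ge1/N$. We absorb such contributions into the error terms without further mention.

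\begin{lemma}[Concentration of the log partition function]\label{lemConc}
W.o.p., $|\ln\cZ_M-\Phi_M|\le N\alpha^{1/3}$. The same holds, with the same $\alpha$, in the model of rank $M-1$.
\end{lemma}

\begin{proof}
The function $f=\ln\cZ_M$ is convex in $(\bX_0,\bZ,\widetilde\bZ)$, because the Hamiltonian is. Its gradient is made of posterior averages of bounded multiples of $\bX\bX^\tp\bX_0/N$, $\bX\bX^\tp/\sqrt N$, and $\bX$. It therefore has norm at most $C\sqrt{NM}$ on $\cE$. Let $\widetilde f$ be the supremum of the tangent planes of $f$ whose slope is at most $C\sqrt{NM}$. This function is convex and $C\sqrt{NM}$-Lipschitz, and it equals $f$ on $\cE$. Applying \eqref{conc} to $\widetilde f$ bounds the failure probability by $C\exp(-\alpha^{-1/3}/C)$.
\end{proof}

\section{Relating the rank-\texorpdfstring{$M$}{M} posterior to its rank-one analog}\label{s4}

Throughout this section, $\phi_t:=\psi(\lambda q)-tq^2/4$.

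\subsection{An information-theoretic inequality on mixtures of columns}\label{s4.1}

Fix $k\le M$. For $\ba,\bc\in\R^M$, $r,p\ge0$, and $\bx_0\sim\pP_X^{\otimes M}$, define
\begin{align*}
\widehat\psi(r,\ba)&:=\E\ln\int e^{(\sqrt rz+\ba\cdot\bx_0)x-rx^2/2}\,\de\pP_X(x),\\
\Lambda(\bc;\ba,p)&:=\widehat\psi(tp+h,\ba)+\frac t4p^2+\frac t2\|\bc\|^2+hc_k-\ba\cdot\bc .
\end{align*}
We will see that $\Lambda$ bounds the free entropy of a single column whose overlap with $\bX_0$ is $\bc$.

\begin{lemma}[Quadratic gap]\label{lemGap}
For each $\bc$ of bounded norm, there are $\ba$ and $p$ with $\|\ba\|,p\le C$ such that $\Lambda(\bc;\ba,p)\le\phi_t+C\eps-d(\bc)^2/C$.
\end{lemma}

\begin{proof}
Let $\theta:=1/(D^2\rho)$.

\textit{Case 1: $t\le\theta/2$.} Put $\widetilde\bc:=\bc-q\be_k$, $p:=q$, $r:=\lambda q+\eps$, and $\ba:=r\be_k+\theta\widetilde\bc$. The logarithm in the definition of $\widehat\psi$ has second derivative at most $D^2$ with respect to the coefficient of $x$. A Taylor expansion around $\ba=r\be_k$ thus gives
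\begin{equation*}
\widehat\psi(r,\ba)\le\psi(r)+2\psi'(r)\theta\widetilde c_k+\tfrac12D^2\rho\,\theta^2\|\widetilde\bc\|^2 .
\end{equation*}
The other terms of $\Lambda$ sum to $-tq^2/4-\theta q\widetilde c_k+(t/2-\theta)\|\widetilde\bc\|^2$. Since $2\psi'(r)=q+\rO(\eps)$, we get $\Lambda\le\phi_t+C\eps-\theta\|\widetilde\bc\|^2/4$. This suffices, because $d(\bc)\le3\|\widetilde\bc\|$.

\textit{Case 2: $t>\theta/2$.} Put $p:=\|\bc\|$, $r:=tp+h$, and $\ba:=t\bc+h\be_k$. Then $\Lambda=\widehat\psi(r,\ba)-tp^2/4$, and $\ba=r\bu$ with $\|\bu\|\le1$. Let $\mu_{\bu}$ be the law of $\sqrt r\,\bu\cdot\bx_0+z$, let $\mu:=\mu_{\be_1}$, and let $\mathcal N$ be the standard Gaussian law. Then $\psi(r)=\KL(\mu\|\mathcal N)$ and
\begin{equation*}
\widehat\psi(r,\ba)=\int\ln\frac{\de\mu}{\de\mathcal N}\,\de\mu_{\bu}=\KL(\mu_{\bu}\|\mathcal N)-\KL(\mu_{\bu}\|\mu).
\end{equation*}
For independent centered $y_\ell$ of finite variance and $\sum b_\ell^2=1$, the Shannon--Stam inequality \cite{DCT} states that $\KL(\sum b_\ell y_\ell\|\mathcal N)\le\sum b_\ell^2\,\KL(y_\ell\|\mathcal N)$. Now $\mu_{\bu}$ is the law of $\sum u_\ell y_\ell+(1-\|\bu\|^2)^{1/2}z$ with independent $y_\ell\sim\mu$. Hence $\KL(\mu_{\bu}\|\mathcal N)\le\psi(r)$. Moreover, the convexity of $\psi$ gives
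\begin{equation*}
\psi(r)-\frac{tp^2}4\le\phi_t+C\eps+\frac t\lambda\big(F_1^{\mathrm{RS}}(p,\lambda)-\phi(\lambda)\big).
\end{equation*}
By \eqref{scalar}, we arrive at
\begin{equation}\label{gap}
\Lambda\le\phi_t+C\eps-(p-q)^2/C-\KL(\mu_{\bu}\|\mu).
\end{equation}
If $q=0$ or $p\le q/2$, then $d(\bc)\le2|p-q|$ and we are done.

Otherwise, $r$ is bounded above and below. Being bounded and nonconstant, $\pP_X$ is determined by its moments and is not Gaussian. It therefore has a nonzero cumulant $\kappa_j$ with $j\ge3$, and we can take $j$ odd if $\pP_X$ is not symmetric. The moments of $\mu_{\bu}$ of order up to $2j$ are bounded uniformly in $\bu$ and $M$, and the squared Hellinger distance is at most the relative entropy. By the Cauchy--Schwarz inequality, the first $j$ moments of $\mu_{\bu}$ and $\mu$ thus differ by at most $C\,\KL(\mu_{\bu}\|\mu)^{1/2}$. The same follows for their $j$th cumulants, which are $r^{j/2}\kappa_j\sum_\ell u_\ell^j$ and $r^{j/2}\kappa_j$. Our choice of $j$ ensures that $\sum_\ell u_\ell^j\le u^*\le(tc^*+h)/r$. Consequently,
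\begin{equation*}
\frac tr\big(\|\bc\|-c^*\big)\le1-\sum_\ell u_\ell^j\le C\,\KL(\mu_{\bu}\|\mu)^{1/2}.
\end{equation*}
Inserting this into \eqref{gap} completes the proof.
\end{proof}

\subsection{The column cavity bound}\label{s4.2}

\begin{proof}[\textbf{Proof of Proposition \ref{propLoc}}]
\textit{Step 1: The increment in the rank.} Let $I_M$ denote, in this step only, the mutual information of the model \eqref{interp} at rank $M$. Then
\begin{equation*}
\Phi_M=\frac t{4N}\E\|\bX_0^\tp\bX_0\|_\rF^2+\frac h2\E\|\bX_0\|_\rF^2-I_M .
\end{equation*}
The first two terms are superadditive in $M$. By the chain rule, $I_M-I_{M-1}$ is the mutual information between one column and the data. Revealing the other, independent, columns can only increase it, so it is at most $I_1$. Using \eqref{sumrule} at rank one, we obtain
\begin{equation}\label{incr}
\Phi_M-\Phi_{M-1}\ge\Phi_1\ge N\phi_t ,
\end{equation}
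with the convention $\cZ_0=1$.

\textit{Step 2: The law of one column.} Let $\bW_{-k}$ be $\bW$ without its $k$th column, and write $H_1(\bx):=H(\bx;\bY,\bW\be_k)$ for $\bx\in\R^N$. The posterior law of the $k$th column is
\begin{equation*}
e^{H_1(\bx)}\,\Omega(\bx)\,\de\pP_X^{\otimes N}(\bx),\qquad\Omega(\bx):=\frac{\cZ_{M-1}\big(\bY-\sqrt{t/N}\,\bx\bx^\tp,\bW_{-k}\big)}{\cZ_M(\bY,\bW)} .
\end{equation*}
At $\bx=\bX_0\be_k$, the numerator is the partition function of the planted model of rank $M-1$. By Lemma \ref{lemConc} and \eqref{incr}, w.o.p.\ $\ln\Omega(\bX_0\be_k)\le-N\phi_t+2N\alpha^{1/3}$. By the Nishimori identity, the same is true of $\Omega(\bX_1\be_k)$. Put $\bc(\bx):=\bX_0^\tp\bx/N$. For any Borel set $\cB\subset\R^M$, it follows that
\begin{equation}\label{onecol}
\pP(\bR_{01}\be_k\in\cB)\le C_p\alpha^p+\E\min\Big\{1,\ e^{-N\phi_t+2N\alpha^{1/3}}\int_{\bc(\bx)\in\cB}e^{H_1}\,\de\pP_X^{\otimes N}\Big\}.
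\end{equation}

\textit{Step 3: The restricted rank-one partition function.} On $\cE$, $\|\bR_{01}\be_k\|$ is at most a constant $C_0$. Take $\cB:=\{\bc:\|\bc\|\le C_0,\ d(\bc)>C_1\delta\}$, and choose an $\alpha^{1/2}$-net of $\cB$ consisting of at most $(C/\alpha)^{M/2}$ points of $\cB$. For $\bc$ in the net, take $\ba,p$ from Lemma \ref{lemGap}. Write
\begin{equation*}
H_1(\bx)=G(\bx)+N\Big(\frac t2\|\bc(\bx)\|^2+hc_k(\bx)\Big).
\end{equation*}
Here, $G$ is a centered Gaussian process minus half its variance. Its covariance is $N(tR^2/2+hR)$, where $R=\bx\cdot\bx'/N$. On the ball $\|\bc(\bx)-\bc\|\le\alpha^{1/2}$,
\begin{equation*}
H_1(\bx)\le G(\bx)+\bx\cdot\bX_0\ba+N\Big(\frac t2\|\bc\|^2+hc_k-\ba\cdot\bc+C\alpha^{1/2}\Big).
\end{equation*}
Let $f:=\ln\int e^{G(\bx)+\bx\cdot\bX_0\ba}\de\pP_X^{\otimes N}$, with the integral now unrestricted. Interpolate the covariance of $G$ linearly, starting from $N(tp+h)R$. Gaussian integration by parts shows that the derivative of $\E f$ is the mean of $\frac{tN}4(p^2-(R-p)^2)$ under two Gibbs samples. Hence $\E f\le N(\widehat\psi(tp+h,\ba)+tp^2/4)$.

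The function $f$ is convex and $C\sqrt N$-Lipschitz in $(\bX_0,\bZ,\widetilde\bZ)$. By \eqref{conc}, it exceeds its mean by $N\alpha^{1/3}$ with probability at most $C\exp(-M\alpha^{-1/3}/C)$. This is small enough for a union bound over the net. Summing over the net and applying Lemma \ref{lemGap}, we find that w.o.p.
\begin{equation*}
\ln\int_{\bc(\bx)\in\cB}e^{H_1}\,\de\pP_X^{\otimes N}\le N\phi_t+N\alpha^{1/3}(C-C_1^2/C).
\end{equation*}
For large $C_1$, the right-hand side of \eqref{onecol} is therefore smaller than any power of $\alpha$. Since $\bR_{01}$ and $\bR_{12}$ have the same law, we are done.
\end{proof}

\subsection{Symmetry breaking by the side information}\label{s4.3}

The SNRs of independent Gaussian observations of $\bX_0$ add. We may thus realize the data at $(t,\eps)$ as $\cF:=\cF_0\vee\sigma(\bV)$, where $\cF_0$ is generated by the data at $(t,0)$ and $\bV:=\sqrt\eps\bX_0+\bG$ with fresh standard Gaussian noise $\bG$. Let $\bX',\bX''$ be samples from the posterior given $\cF_0$. We take them conditionally independent of each other and of everything else.

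\begin{proof}[\textbf{Proof of Proposition \ref{propAlign}}]
If $q=0$, the claim is contained in Proposition \ref{propLoc}. Assume $q>0$.

\textit{Step 1: Matching.} Among the vectors $\varsigma\bX'\be_\ell$ with $\varsigma\in\cS$ and $\ell\le M$, let $\bx_k'$ be the one with the largest scalar product with $\bV\be_k$, and let $\ell(k)$ be its index. Ties are broken uniformly at random. Define $\bx_k''$ from $\bX''$ in the same way. We say that $k$ is \textit{matched} if $|\bx_k'\cdot\bX_0\be_k/N-q|\le C\delta$.

By Proposition \ref{propLoc} at $\eps=0$, w.o.p.\ one candidate has normalized scalar product $q+\rO(\delta)$ with $\bX_0\be_k$, and all others have at most $C\sqrt\delta$. Conditionally on $\bX_0$ and $\bX'$, the scalar product of each candidate with $\bG\be_k$ is Gaussian with variance at most $D^2N$. A wrong candidate is thus selected with probability at most $4Me^{-\eps N/C}$. Since $\eps N\ge M\alpha^{-1/10}$, each $k$ is matched w.o.p.

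On $\cE$, we have $\|\bX_0^\tp\bX'\be_\ell\|\le CN$, so at most $C$ matched indices $k$ share the same value $\ell(k)$. Let $\cB\subset\{1,\ldots,M\}$ be any random set that each fixed index avoids w.o.p. It follows that
\begin{equation}\label{count}
\E\,\#\{k:\ k\text{ is unmatched or }\ell(k)\in\cB\}\le C_pM\alpha^p .
\end{equation}
Take $\cB=\{\ell:\|(\bX'')^\tp\bX'\be_\ell\|/N>q+C\delta\}$. By \eqref{count} and the symmetry between columns, for each $k$ we have w.o.p.\ $\bx_k'\cdot\bx_k''/N\le q+C\delta$.

\textit{Step 2: Positivity.} Let $\overline\bx:=\E[\bx_k'\mid\cF]$. Then
\begin{equation*}
\|\overline\bx\|^2=\E[\bx_k'\cdot\bx_k''\mid\cF],\qquad\overline\bx\cdot\bX_0\be_k=\E[\bx_k'\cdot\bX_0\be_k\mid\cF,\bX_0].
\end{equation*}
All these scalar products are bounded by $D^2N$. By Step 1, Markov's inequality, and the Nishimori identity, w.o.p.\ $\|\overline\bx\|^2/N\le q+C\delta$ and $\overline\bx\cdot\bX_a\be_k/N=q+\rO(\delta)$ for $a=1,2$. Hence, w.o.p.,
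\begin{equation*}
\Upsilon:=\frac1N(\bX_1\be_k-\overline\bx)\cdot(\bX_2\be_k-\overline\bx)\le(\bR_{12})_{kk}-q+C\delta\le C'\delta,
\end{equation*}
where the last bound comes from Proposition \ref{propLoc}. On the other hand, for every $j$,
\begin{equation*}
\E\Upsilon^j=N^{-j}\,\E\big\|\E[(\bX_1\be_k-\overline\bx)^{\otimes j}\mid\cF]\big\|^2\ge0 .
\end{equation*}
The case $j=1$ gives $\E(\bR_{12})_{kk}=q+\rO(\delta)$. For odd $j$, we get $\E\Upsilon_-^j\le\E\Upsilon_+^j\le C_j\delta^j$. Thus w.o.p.\ $\Upsilon\ge-\alpha^{1/7}$, and so $(\bR_{12})_{kk}\ge q-C\alpha^{1/7}$. We conclude that w.o.p.
\begin{equation*}
\|\tR_{12}\be_k\|^2=\|\bR_{12}\be_k\|^2-q^2+2q\big(q-(\bR_{12})_{kk}\big)\le C\alpha^{1/7}.\qedhere
\end{equation*}
\end{proof}

\subsection{The cost of the side information}\label{s4.4}

Write $\mmse(\bX_0\mid U):=\E\|\bX_0-\E[\bX_0\mid U]\|_\rF^2$, and suppose that $(\bX_0,U)$ is independent of $\bG$. The I-MMSE formula \cite{GSV} states that the derivative of $I(\bX_0;\bV\mid U)$ in the SNR of $\bV$ is $\frac12\mmse(\bX_0\mid U,\bV)$. As the latter decreases with the SNR,
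\begin{equation}\label{sandwich}
\frac\eps2\mmse(\bX_0\mid U,\bV)\le I(\bX_0;\bV\mid U)\le\frac\eps2\mmse(\bX_0\mid U).
\end{equation}

\begin{proof}[\textbf{Proof of Proposition \ref{propCost}}]
If $q=0$, then $\partial_\eps\Phi_M=\frac12NM\,\E(\bR_{12})_{11}=\rO(NM\delta)$ by Proposition \ref{propLoc}, which suffices. Assume $q>0$, and keep the notation of \S\ref{s4.3} with $t=\lambda$. We have $\Phi_M(\lambda,\eps)-\Phi_M(\lambda,0)=\frac12NM\eps\rho-J$, where $J:=I(\bX_0;\bV\mid\bY)$. It therefore remains to show that
\begin{equation*}
J=\tfrac12NM\eps v+\ln|\cG_M|+\rO(NM\eps\delta).
\end{equation*}

\textit{Step 1: Upper bound.} Let $\widehat\bX:=\E[\bX_0\mid\cF]$. By Proposition \ref{propAlign} and its proof,
\begin{equation}\label{Xhat}
\E\|\widehat\bX\|_\rF^2=NM(q+\rO(\delta)),\qquad\E[\bx_k'\cdot\widehat\bX\be_k]=\E[\bx_k'\cdot\bX_0\be_k]=N(q+\rO(\delta)).
\end{equation}
Apply \eqref{count} with $\cB=\{\ell:\|\bX_0^\tp\bX'\be_\ell\|/N>q+C\delta\}$. The map $k\mapsto\ell(k)$ is injective on the matched indices with $\ell(k)\notin\cB$, since a collision would make this norm at least $\sqrt2(q-C\delta)$. So some element of $\bX'\cG_M$ has $k$th column $\bx_k'$ for all such $k$. Let $\bP\in\cG_M$ minimize $\|\bX'\bP-\widehat\bX\|_\rF$. Then \eqref{count} and \eqref{Xhat} give $\E\|\bX'\bP-\widehat\bX\|_\rF^2\le NM(v+C\delta)$.

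Now regard $\bX'$ as the signal, and let $\bV':=\sqrt\eps\bX'+\bG'$ with fresh noise. Given $\bY$, the matrix $\widehat\bX$ is independent of $(\bX',\bV')$. By the chain rule and \eqref{sandwich},
\begin{align*}
J=I(\bX';\bV'\mid\bY,\widehat\bX)&\le\ln|\cG_M|+I(\bX';\bV'\mid\bY,\widehat\bX,\bP)\\
&\le\ln|\cG_M|+\tfrac12NM\eps(v+C\delta).
\end{align*}

\textit{Step 2: Lower bound.} By \eqref{Xhat}, $\mmse(\bX_0\mid\bY,\bV)\ge NM(v-C\delta)$. If $M\ge\sqrt N$, then $\ln|\cG_M|\le CM^{3/2}\le CM^2\alpha^{1/2}\le CNM\eps\delta$, and \eqref{sandwich} with $U=\bY$ suffices.

If $M<\sqrt N$, then $\alpha<N^{-1/2}$ and we can take a union bound over columns. Let $U:=(\bY,\bX')$, and now let $\bP\in\cG_M$ maximize $\Tr\bX_0^\tp\bX'\bP$, with ties broken uniformly at random. Given $U$, the law of $\bX_0$ is invariant under right multiplication by $\cG_M$, so $\bP$ is uniform. With probability $1-\rO(N^{-10})$, every $k$ is matched and $\bP$ is the unique element with $\bX'\bP=(\bx_1',\ldots,\bx_M')$. Thus $\bP$ can be guessed from $(U,\bV)$ with error probability $\rO(N^{-10})$. Fano's inequality gives $I(\bP;\bV\mid U)\ge\ln|\cG_M|-C/N$. Substituting the guess into the bounded estimator $\E[\bX_0\mid U,\bP,\bV]$ gives
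\begin{equation*}
\mmse(\bX_0\mid U,\bP,\bV)\ge\mmse(\bX_0\mid U,\bV)-C/N=\mmse(\bX_0\mid\bY,\bV)-C/N .
\end{equation*}
Since $J=I(\bX_0;\bV\mid U)=I(\bP;\bV\mid U)+I(\bX_0;\bV\mid U,\bP)$, the lower bound follows from \eqref{sandwich}.
\end{proof}

\section{Treatment of the fluctuations: The entrywise cavity method}\label{s5}

In this section, $\eps$ is admissible, and $\approx$ denotes equality up to $\rO(\alpha^{1/20}\sigma^2)$. By Proposition \ref{propAlign}, the bound \eqref{cov}, and the symmetry between columns, we have for all $a,b$ that
\begin{equation}\label{short}
\E\|\tR_{ab}\be_k\|^2\le C\sigma^2,\qquad\|\tR_{ab}\be_k\|\le C\alpha^{1/14}\ \text{ w.o.p.},\qquad\|\tR_{aa}\|_4\le C\sqrt\alpha .
\end{equation}
Note also that $\alpha\sigma\le\eps\sigma\le\alpha^{1/4}\sigma^2\approx0$. We write $\bA^\circ$ for a square matrix $\bA$ with its diagonal set to zero.

\subsection{Removing a single entry}\label{s5.1}

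Fix $i\le N$ and $k\le M$. Let $\varphi(y):=y^2\min(|y|,1)$, and call a random variable $g$ \textit{light} if
\begin{equation*}
\E g^2\le C\sigma^2\qquad\text{and}\qquad\E\varphi(g)\le C\alpha^{1/15}\sigma^2 .
\end{equation*}
A sum of boundedly many light variables is light. By \eqref{short}, $(\tR_{ab})_{kk}$ is light. So is any polynomially bounded variable that is $\rO(\alpha)$ on $\cE$.

\begin{lemma}[Cavity fields are light]\label{lemLight}
Let $\bu\in\R^M$ be a polynomially bounded function of the overlap matrices such that $\|\bu\|\le C\|\tR_{ab}\be_k\|$ on $\cE$. Then $(\bX_c\bu)_i$ is light, and $\E[(\bX_c\bu)_i(\tR_{a'b'})_{kk}]\approx0$ for all $a',b'$.
\end{lemma}

\begin{proof}
The law of the replicas is invariant under simultaneous permutations of the rows, and these fix the overlaps. We may therefore average over $i$. The bound on the second moment follows from $\|\bX_c\|_{\mathrm{op}}\le C\sqrt N$. The mean of the rows of $\bX_c$ has norm at most $\alpha^{1/4}$ w.o.p., by \eqref{conc}, which gives the last claim.

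Let $L:=\ln(1/\alpha)$. For a unit vector $\ba$, the quantity $\big(\sum_j(|(\bX_c\ba)_j|-L)_+^2\big)^{1/2}$ is convex and $1$-Lipschitz in $\bX_c$, and $\|\bX_c\|_{\mathrm{op}}$-Lipschitz in $\ba$. By Hoeffding's inequality, its mean is at most $C\sqrt Ne^{-L^2/C}$. Applying \eqref{conc} on an $\alpha^{1/4}$-net of the sphere shows that w.o.p.\ it is at most $C\sqrt N\alpha^{1/4}$ for all $\ba$ simultaneously. Since $\varphi(y)\le2L\|\bu\|y^2+4(|y|-L\|\bu\|)_+^2$, we obtain w.o.p.
\begin{equation*}
\frac1N\sum_j\varphi\big((\bX_c\bu)_j\big)\le C\|\bu\|^2\big(L\|\bu\|+\alpha^{1/2}\big)\le C\alpha^{1/15}\|\bu\|^2 .
\end{equation*}
The left-hand side is bounded on $\cE$, so we may take expectations.
\end{proof}

Let $x_a:=(\bX_a)_{ik}$. Let $\bX_a^-$ be $\bX_a$ with this entry set to zero, and let $\by_a\in\R^M$ be the $i$th row of $\bX_a^-$. A superscript minus indicates that a quantity is built from the $\bX_a^-$. Thus
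\begin{equation}\label{Rsplit}
\bR_{ab}=\bR_{ab}^-+\frac1N\big(x_a\be_k\by_b^\tp+x_b\by_a\be_k^\tp+x_ax_b\be_k\be_k^\tp\big).
\end{equation}
For $a\ne b$, the cavity fields are
\begin{equation*}
\xi_{ab}:=\be_k^\tp\bR_{ab}^-\by_b=(\bX_b\bR_{ba}^\circ\be_k)_i+\rO(\alpha),\qquad\zeta_{ab}:=(\bR_{ab}^-)_{kk}-q=(\tR_{ab})_{kk}+\rO(\alpha).
\end{equation*}
Both are light. Let $\Es$ be the expectation under which $x_1,x_2,\ldots$ are replicas of the scalar channel of SNR $\lambda q$. In particular, $\Es x_a=0$ and $\Es[x_ax_b]=\Sigma_{ab}$.

\begin{lemma}[One-entry cavity expansion]\label{lemCav}
Let $f$ be a fixed polynomial in $x_1,\ldots,x_n$, and let $g$ be a function of $\bX_1^-,\ldots,\bX_n^-$. If $|g|\le C$, then
\begin{equation}\label{cav0}
\E[fg]=\Es f\;\E g+\rO(\sigma).
\end{equation}
If instead $g$ is light and $\Es f=0$, then
\begin{equation}\label{cav1}
\E[fg]\approx t\sum_{a\ne b}w_{ab}\Big(\Es[fx_a]\,\E[g\xi_{ab}]+\frac12\Es[fx_ax_b]\,\E[g\zeta_{ab}]\Big).
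\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Interpolation.} For $s\in[0,1]$, multiply the $(i,k)$ entry of the signal by $s$ in the channel $\bY$, leave $\bW$ unchanged, and add a scalar observation of this entry with SNR $tq(1-s^2)$. In the notation of \S\ref{s3.1}, $\E_1=\E$. Under $\E_0$, the $x_a$ are independent of the $\bX_a^-$ and are replicas of the scalar channel of SNR $\lambda q+\eps$. Lemma \ref{lemDer} for that channel gives $\E_0f'=\Es f'+\rO(\eps)$ for every fixed polynomial $f'$. From \eqref{Rsplit},
\begin{equation}\label{Kdot}
\partial_s\mathcal K_{ab}=t\big(x_a\xi_{ab}+x_b\xi_{ba}+2sx_ax_b\zeta_{ab}\big)+\rO(\alpha),
\end{equation}
where the bound on the error is deterministic.

\textit{Step 2: Comparison with $s=1$.} Let $\Psi\ge0$ be a function of a fixed number $n'$ of replicas. We claim that for every $p>1$,
\begin{equation}\label{compare}
\E_s\Psi\le C_p(\E\Psi^p)^{1/p}.
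\end{equation}
Let $\mathcal D(\bX):=(\by-\theta_1)\cdot(\theta_s-\theta_1)-\frac12\|\theta_s-\theta_1\|^2$, with $\theta_s,\theta_1$ evaluated at $\bX$. This is the difference between the two Hamiltonians on the same data $\by$. By \eqref{null} and Jensen's inequality,
\begin{equation*}
\E_s\Psi=\E\Big[\Psi\,e^{\sum_{a\le n'}\mathcal D(\bX_a)}\,\E[e^{\mathcal D(\bX_0)}\mid\by]^{1-n'}\Big]\le\E\Big[\Psi\,e^{\sum_{a\le n'}\mathcal D(\bX_a)+(1-n')\mathcal D(\bX_0)}\Big].
\end{equation*}
Only one entry is modified, so $\|\theta_s-\theta_1\|\le C$. By the Nishimori identity, $\by-\theta_1(\bX_a)$ is standard Gaussian and independent of $\bX_a$. Thus each $\mathcal D(\bX_a)$ has bounded exponential moments of every order, and \eqref{compare} follows from H\"older's inequality.

Taking $p=2$ gives $\E_s|\partial_s\mathcal K_{ab}|\le C\sigma$. For bounded $g$, Lemma \ref{lemDer} then shows that $\E_s[fg]$ and $\E_sg$ vary by $\rO(\sigma)$ over $s\in[0,1]$. This proves \eqref{cav0}.

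\textit{Step 3: Expansion.} Now let $g$ be light, and set
\begin{equation*}
\Xi:=\alpha+|g|+\sum_{a\ne b\le n+4}(|\xi_{ab}|+|\zeta_{ab}|),\qquad\Psi:=\Xi\min(\Xi,1)^2 .
\end{equation*}
Then $\Xi$ is light, and $\Psi^p\le\varphi(\Xi)$ for $1\le p\le2$. Using \eqref{compare} with $p=64/63$, and $\sigma^2\ge\alpha$, we get
\begin{equation*}
\sup_s\E_s\Psi\le C(\alpha^{1/15}\sigma^2)^{63/64}\le C\alpha^{1/20}\sigma^2 .
\end{equation*}
Let a bar denote truncation to $[-1,1]$. Truncating $g$, $\xi_{ab}$, or $\zeta_{ab}$ changes it by at most $\Psi$. Also, $\E_s|\overline g|\le C\sigma$ by \eqref{compare}, so $\E_0[f\overline g]=\rO(\eps\sigma)$. Lemma \ref{lemDer} and \eqref{Kdot} therefore give
\begin{equation*}
\E[fg]\approx t\sum_{a\ne b}w_{ab}\int_0^1\Big(\E_s[fx_a\,\overline g\,\overline\xi_{ab}]+s\,\E_s[fx_ax_b\,\overline g\,\overline\zeta_{ab}]\Big)\de s .
\end{equation*}
For any fixed polynomial $f'$, including $f'=1$, Lemma \ref{lemDer} bounds the derivative of $\E_s[f'\overline g\,\overline\xi_{ab}]$ by $C\E_s\Psi$. Hence
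\begin{equation*}
\E_s[f'\overline g\,\overline\xi_{ab}]\approx\E_0f'\;\E_0[\overline g\,\overline\xi_{ab}]\approx\Es f'\;\E[\overline g\,\overline\xi_{ab}]\approx\Es f'\;\E[g\xi_{ab}],
\end{equation*}
where the last step costs at most $C\E\varphi(\Xi)$. The same holds with $\zeta_{ab}$, and \eqref{cav1} follows.
\end{proof}

We now turn this expansion into matrix equations.

\begin{lemma}[Quadratic cavity equations]\label{lemMat}
Let either $n=4$ and $\bT=\tR_{cd}$ with $c\ne d\le4$, or $n=2$ and $\bT=\tR_{12}\tR_{21}\tR_{12}$. For $j\in\{1,2\}$,
\begin{equation}\label{matrixeq}
\tau\big(\bR_{j2}\bT^{\circ\tp}\big)\approx\mathfrak s+t\sum_{a\ne b}w_{ab}\,\Sigma_{ja}\,\tau\big(\bR_{ab}^\circ\bR_{b2}\bT^{\circ\tp}\big),
\end{equation}
where $\mathfrak s=\frac{M-1}N\Sigma_{jc}\Sigma_{2d}$ in the first case and $\mathfrak s=0$ in the second.
\end{lemma}

\begin{proof}
Put $g:=\be_k^\tp\bT^-\by_2$. By the symmetry between rows and between columns,
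\begin{equation*}
\tau\big(\bR_{j2}\bT^{\circ\tp}\big)=\E[x_j\,\be_k^\tp\bT\by_2]=\E[x_jg]+\E[x_j\,\be_k^\tp(\bT-\bT^-)\by_2].
\end{equation*}
By \eqref{Rsplit}, $\|\bR_{ab}-\bR_{ab}^-\|_{\mathrm{op}}\le C\sqrt M/N$. So $g=(\bX_2\bT^{\circ\tp}\be_k)_i+\rO(\alpha)$ on $\cE$. By Lemma \ref{lemLight}, $g$ is light and $\E[g\zeta_{ab}]\approx0$. Averaging over $i$ and $k$ gives $\E[g\xi_{ab}]\approx\tau(\bR_{ab}^\circ\bR_{b2}\bT^{\circ\tp})$. Thus \eqref{cav1} with $f=x_j$ identifies $\E[x_jg]$ with the sum in \eqref{matrixeq}.

It remains to evaluate the last expectation. In the first case, it equals $\alpha\,\E[x_jx_c\,(\by_d\cdot\by_2/M)]$. Since $\E[\by_d\cdot\by_2]=(M-1)(\Sigma_{2d}+\rO(\sigma))$, equation \eqref{cav0} shows that this is $\mathfrak s+\rO(\alpha\sigma)$. In the second case, replacing the three factors of $\bT$ one at a time gives, on $\cE$,
\begin{equation*}
|\be_k^\tp(\bT-\bT^-)\by_2|\le C\frac{\sqrt M}N\Big(\|\tR_{12}\by_2\|+\sqrt M\,\|\tR_{21}^-\be_k\|\Big).
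\end{equation*}
Averaging over $i$ shows that $\E\|\tR_{12}\by_2\|^2\le\frac2N\E\|\tR_{12}\bX_2^\tp\|_\rF^2+C\sigma^2\le CM\sigma^2$. The expectation in question is therefore $\rO(\alpha\sigma)$.
\end{proof}

\subsection{The second moment}\label{s5.2}

\begin{proof}[\textbf{Proof of Proposition \ref{prop2}}]
For $a\ne b$, let $\bU_{ab}$ be either the off-diagonal or the diagonal part of $\tR_{ab}$. The two values of $\|\bU_{12}\|_2^2$ add up to $\|\tR_{12}\|_2^2$. We treat both cases together, using the following parameters:
\begin{equation*}
\begin{array}{l|ccccc}
&g_0&g_1&g_2&\beta&\beta'\\\hline
\text{off-diagonal}&q^2&qv&v^2&(M-1)/N&0\\
\text{diagonal}&\gamma_0/2&\gamma_1&\gamma_2&1/N&1/N
\end{array}
\end{equation*}
Set $\Gamma_{ab}:=g_0+g_1(\one_{a=1}+\one_{b=2})+g_2\one_{(a,b)=(1,2)}$. In this proof, $\simeq$ denotes equality up to $\rO(\alpha^{1/20}\sigma^2+\sigma\|\tR_{12}\|_4^2)$.

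\textit{Step 1: Linearization.} We claim that, with $n=4$ and for all $c\ne d\le4$,
\begin{equation}\label{linear}
\tau(\bU_{12}\bU_{cd}^\tp)\simeq\beta\Gamma_{cd}+\beta'\Gamma_{dc}+t\sum_{a\ne b}w_{ab}\Gamma_{ab}\,\tau(\bU_{ab}\bU_{cd}^\tp).
\end{equation}
In the off-diagonal case, $\Gamma_{ab}=\Sigma_{1a}\Sigma_{2b}$. Take $j=1$ in \eqref{matrixeq} and write $\bR_{b2}=\Sigma_{2b}I_M+\tR_{b2}$. By H\"older's inequality and \eqref{short}, the terms containing $\tR_{b2}$ are at most $C\sigma(\|\tR_{12}\|_4^2+\alpha)$, as required.

In the diagonal case, let $f:=x_1x_2-q$, so that $\Es f=0$ and $\Es[fx_ax_b]=\Gamma_{ab}+\Gamma_{ba}$. The left-hand side of \eqref{linear} equals $\E[f\zeta_{cd}]+\frac1N\E[fx_cx_d]$. We apply \eqref{cav1} to the first term, noting that $\E[\zeta_{cd}\xi_{ab}]\approx0$ by Lemma \ref{lemLight}, and \eqref{cav0} to the second.

\textit{Step 2: Orthogonal decomposition.} Conditionally on the data, write the Hoeffding decomposition
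\begin{equation*}
\bU_{ab}=\overline\bU+\bA_b+\bA_a^\tp+\bB_{ab}.
\end{equation*}
Here, $\overline\bU$ is the posterior mean, $\bA_b$ is a centered function of $\bX_b$, and $\bB_{ab}$ is centered in each of $\bX_a$ and $\bX_b$. Terms depending on different sets of replicas are orthogonal. Put
\begin{equation*}
\mathsf c:=\|\overline\bU\|_2^2,\quad\mathsf a:=\|\bA_1\|_2^2,\quad\mathsf a':=\tau(\bA_1^2),\quad\mathsf b:=\|\bB_{12}\|_2^2,\quad\mathsf b':=\tau(\bB_{12}^2),
\end{equation*}
and let $\chi:=\one_{c=1}+\one_{d=2}$ and $\chi':=\one_{c=2}+\one_{d=1}$. Then
\begin{equation*}
\tau(\bU_{12}\bU_{cd}^\tp)=\mathsf c+\mathsf a\chi+\mathsf a'\chi'+\mathsf b\one_{(c,d)=(1,2)}+\mathsf b'\one_{(c,d)=(2,1)} .
\end{equation*}
Averaging $\sum_{a\ne b}w_{ab}\Gamma_{ab}\bU_{ab}$ over the replicas $5$ and $6$ gives
\begin{equation*}
g_2\bU_{12}+g_1\sum_{b\ne1}(\bA_b+\bB_{1b})+g_1\sum_{a\ne2}(\bA_a^\tp+\bB_{a2})+g_0\sum_{a\ne b}\bB_{ab},
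\end{equation*}
where the indices now run up to $4$. Paired with $\bU_{cd}$, the last three terms contribute
\begin{equation*}
g_1\mathsf a(2-\chi')+g_1\mathsf a'(2-\chi)+(g_0+g_1\chi)\mathsf b+(g_0+g_1\chi')\mathsf b' .
\end{equation*}
The five functions $1,\chi,\chi',\one_{(c,d)=(1,2)},\one_{(c,d)=(2,1)}$ of $(c,d)$ are linearly independent. We compare their coefficients in \eqref{linear}. With $u:=1-tg_2$, this yields
\begin{gather*}
u\mathsf b\simeq g_2\beta,\qquad u\mathsf b'\simeq g_2\beta',\\
u\mathsf a+tg_1\mathsf a'\simeq g_1(\beta+t\mathsf b),\qquad u\mathsf a'+tg_1\mathsf a\simeq g_1(\beta'+t\mathsf b'),\\
u\mathsf c\simeq g_0(\beta+\beta'+t\mathsf b+t\mathsf b')+2tg_1(\mathsf a+\mathsf a').
\end{gather*}

\textit{Step 3: Solution.} By \eqref{scalar}, $u$ is bounded below in both cases. In the off-diagonal case, $u-tg_1=1-tv\rho$ is also bounded below. In the diagonal case, $\mathsf a=\mathsf a'$ and $\beta=\beta'$, so we never divide by $u-tg_1$, and the terms below with a factor $\beta-\beta'$ are read as zero. We find
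\begin{equation*}
\beta+t\mathsf b\simeq\frac\beta u,\qquad\beta'+t\mathsf b'\simeq\frac{\beta'}u,\qquad\mathsf a\pm\mathsf a'\simeq\frac{g_1(\beta\pm\beta')}{u(u\pm tg_1)} .
\end{equation*}
Therefore $\|\bU_{12}\|_2^2=\mathsf c+2\mathsf a+\mathsf b$ satisfies
\begin{equation}\label{Vformula}
\|\bU_{12}\|_2^2\simeq\frac{\beta g_2}u+(\beta+\beta')\Big(\frac{g_0+2g_1}{u^2}-\frac{g_1}{u(u+tg_1)}\Big)+\frac{(\beta-\beta')g_1}{u(u-tg_1)} .
\end{equation}
Let $V(t)$ be the sum of the right-hand side over the two cases. The functions $g_2/u$, $1/u^2$, and $\pm g_1/(u(u\pm tg_1))$ have primitives $-\ln u$, $t/u$, and $\ln(1\pm tg_1/u)$. The integral of \eqref{Vformula} over $[0,\lambda]$ is hence $2\coff(M-1)/N$ in the off-diagonal case and $4\cdiag/N$ in the diagonal case. This proves \eqref{intV}. Finally, the three terms in \eqref{Vformula} are nonnegative and $g_2>0$, so $\coff$ and $\cdiag$ are positive.
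\end{proof}

\subsection{The fourth moment}\label{s5.3}

Here we use the quadratic equations without linearizing them. The inequality $\lambda v\rho<1$ makes them contracting, whatever the size of the singular values.

\begin{proof}[\textbf{Proof of Proposition \ref{prop4}}]
Take $\bT=\tR_{12}\tR_{21}\tR_{12}$ in \eqref{matrixeq}, and subtract the equation for $j=2$ from that for $j=1$. Since $\Sigma_{1a}-\Sigma_{2a}=v(\one_{a=1}-\one_{a=2})$, we get
\begin{equation}\label{nonlinear}
\begin{gathered}
\tau\big((\bR_{12}^\circ-\bR_{22}^\circ)\bT^\tp\big)\approx tv\,\tau\big(\bB\bT^{\circ\tp}\big),\\
\bB:=\bR_{12}^\circ\bR_{22}-\bR_{13}^\circ\bR_{32}-\bR_{21}^\circ\bR_{12}+\bR_{23}^\circ\bR_{32}.
\end{gathered}
\end{equation}
Let $\varrho:=\max_{a,b\le3}\|\tR_{ab}\be_k\|$. On $\cE$, we have $|\bB_{kk}|\le C\varrho$ and $|\bT_{kk}|\le C\varrho^2$. As $\E\varrho^3\approx0$ by \eqref{short}, we may replace $\bT^\circ$ by $\bT$ in \eqref{nonlinear}.

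Put $\tQ:=\bQ-qI_M$ and
\begin{equation*}
x:=\|\tR_{12}\|_4,\qquad y:=\|\bR_{12}-\bQ\|_4+\|\tR_{12}-\bR_{12}^\circ\|_4+\sqrt\alpha ,
\end{equation*}
so that $\|\tQ\|_4\le x\le\|\tQ\|_4+y$. In the norm $\|\cdot\|_4$, the matrices $\tR_{ab}$ and $\bR_{ab}^\circ$ with $a\ne b$ are within $y$ of $\tQ$, while $\tR_{22}$ and $\bR_{22}^\circ$ are $\rO(y)$. All of them have bounded operator norm on $\cE$. Hence
\begin{equation*}
\|\bB-\tQ(\rho I_M-\bQ)\|_4\le Cy,\qquad\|\bT-\tQ^3\|_{4/3}\le3x^2y,\qquad\|\bT\|_{4/3}\le x^3 .
\end{equation*}
By H\"older's inequality, \eqref{nonlinear} becomes
\begin{equation*}
\tau(\tQ^4)=tv\,\tau\big(\tQ^4(\rho I_M-\bQ)\big)+\rO\big(x^3y+\alpha^{1/20}\sigma^2\big).
\end{equation*}
Since $\bQ$ is positive semidefinite, the first term on the right is at most $\lambda v\rho\,\tau(\tQ^4)$. As $\lambda v\rho<1$, we deduce that $x^4\le C(x^3y+y^4+\alpha^{1/20}\sigma^2)$. Young's inequality then gives $x^4\le C(y^4+\alpha^{1/20}\sigma^2)$. It remains to note that $\|\tR_{12}-\bR_{12}^\circ\|_4^4\le\E\varrho^4\approx0$ and $\alpha^2\approx0$.
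\end{proof}

\subsection{Thermal concentration of the large singular values}\label{s5.4}

Fix $t$, and recall $\eta$ and $K$ from Theorem \ref{thm2}. We couple the models with $\eps=j\eta$ through the filtration
\begin{equation*}
\cF_{j+1}:=\cF_j\vee\sigma(\sqrt\eta\,\bX_0+\bG_j),
\end{equation*}
where $\cF_0$ is generated by the data at $\eps=0$ and the $\bG_j$ are independent standard Gaussian matrices. For $K\le j\le5K$, we have $\alpha^{7/8}\le j\eta\le10\alpha^{7/8}$, so $j\eta$ is admissible. Let $\sigma_j$ be the corresponding value of $\sigma$, and put
\begin{equation*}
\bmm_j:=\E[\bX_0\mid\cF_j]/\sqrt N,\qquad\vartheta_j:=\|\bmm_{j+1}-\bmm_j\|_4^4 .
\end{equation*}
The next lemma says that a large singular value of $\bR_{12}-\bQ$ forces a large jump of the posterior mean. The one after it limits the number of such jumps.

\begin{lemma}[Thermal fluctuations force jumps]\label{lemJump}
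At $\eps=j\eta$ with $K\le j\le5K$, we have $\|\bR_{12}-\bQ\|_4^4\le C\vartheta_j+C\alpha^{1/20}\sigma_j^2$.
\end{lemma}

\begin{proof}
Let $\bX_1$ be a replica given $\cF_j$, conditionally independent of everything else. Define
\begin{equation*}
\bD:=\bR_{10}-\E[\bR_{10}\mid\cF_j,\bX_1],\qquad\bD':=\frac{\bX_1^\tp(\bmm_{j+1}-\bmm_j)}{\sqrt N},\qquad\bJ:=\frac{\bX_1^\tp\bG_j}{N\sqrt\eta}.
\end{equation*}
Then $\|\bD\|_2\le\sigma_j$. The sum $\bR_{10}+\bJ$ is determined by $\cF_{j+1}$ and $\bX_1$, so
\begin{equation*}
\bD-\bD'=\bR_{10}-\E[\bR_{10}\mid\cF_{j+1},\bX_1]=\E[\bJ\mid\cF_{j+1},\bX_1]-\bJ .
\end{equation*}
Since $\bG_j$ is independent of $\bX_1$, the matrix $\bX_1^\tp\bG_j$ is distributed as $(\bX_1^\tp\bX_1)^{1/2}$ times an independent $M\times M$ standard Gaussian matrix. Thus $\E\|\bJ\|_{\mathrm{op}}^p\le C_p(\alpha/\eta)^{p/2}=C_p\alpha^{3p/80}$, and w.o.p.\ $\|\bD-\bD'\|_{\mathrm{op}}\le\alpha^{1/40}$. On this event, Weyl's inequality shows that the singular values satisfy $s_\ell(\bD)\le2\max(\alpha^{1/40},s_\ell(\bD'))$. Therefore
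\begin{equation*}
s_\ell(\bD)^4\le4\alpha^{1/20}s_\ell(\bD)^2+16\,s_\ell(\bD')^4 .
\end{equation*}
On $\cE$, both $\|\bD\|_{\mathrm{op}}$ and $\|\bX_1\|_{\mathrm{op}}/\sqrt N$ are bounded. We conclude that $\|\bD\|_4^4\le C\alpha^{1/20}\sigma_j^2+C\vartheta_j$.

Finally, $\bR_{10}-\bQ=\bD+(\bX_1^\tp\bmm_j/\sqrt N-\bQ)$. By the Nishimori identity, the second summand is distributed as the transpose of $\E[\bD\mid\cF_j,\bX_0]$. Hence $\|\bR_{10}-\bQ\|_4\le2\|\bD\|_4$.
\end{proof}

\begin{lemma}[Summing the jumps]\label{lemSum}
For $K\le j_1<j_2\le5K$, we have $\sum_{j_1\le j<j_2}\vartheta_j\le C(\sigma_{j_1}^2+\sigma_{j_2}^2)$.
\end{lemma}

\begin{proof}
For deterministic matrices $\bA,\bB$ of the same size, expanding the square gives
\begin{align*}
\mathcal R&:=\|(\bA+\bB)^\tp(\bA+\bB)\|_\rF^2-\|\bA^\tp\bA\|_\rF^2-4\Tr\bA^\tp\bA\bA^\tp\bB\\
&\;=2\|\bA\bB^\tp\|_\rF^2+\|\bA^\tp\bB+\bB^\tp\bA+\bB^\tp\bB\|_\rF^2 .
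\end{align*}
The first line is unchanged when both matrices are transposed, so also $\mathcal R\ge2\|\bA^\tp\bB\|_\rF^2$. By the triangle inequality, $\|\bB^\tp\bB\|_\rF^2\le(1+\sqrt2)^2\mathcal R\le6\mathcal R$.

Take $\bA=\bmm_j-\bmm_{j_1}$ and $\bB=\bmm_{j+1}-\bmm_j$. The term linear in $\bB$ has mean zero, because $(\bmm_j)$ is a martingale. Summing over $j$ gives
\begin{equation*}
\sum_{j_1\le j<j_2}\vartheta_j\le6\,\big\|(\bmm_{j_2}-\bmm_{j_1})^\tp(\bmm_{j_2}-\bmm_{j_1})\big\|_2^2 .
\end{equation*}
For $j\le j'$, we have $\bmm_j^\tp\bmm_{j'}-qI_M=\E[\tR_{10}\mid\cF_{j'}]$, with $\bX_1$ as in the previous proof. So $\|\bmm_j^\tp\bmm_{j'}-qI_M\|_2\le\sigma_j$. When we expand the product above, the four copies of $qI_M$ cancel, and the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
For $K\le j\le5K$, Propositions \ref{prop2} and \ref{prop4} and Lemma \ref{lemJump} show that at $\eps=j\eta$,
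\begin{equation}\label{closing}
\big|\|\tR_{12}\|_2^2-V(t)\big|\le C\alpha^{1/40}\sigma_j^2+C\sigma_j\sqrt{\vartheta_j}.
\end{equation}
Since $V\le C\alpha$ and $\alpha$ is small, this implies $\sigma_j^2\le C(\alpha+\vartheta_j)$.

Let $\Theta_n$ be the sum of $\vartheta_j$ over $3K-n\le j<3K+n$. For $n<2K$, apply Lemma \ref{lemSum} with $j_1=3K-n-1$ and $j_2=3K+n$ to get
\begin{equation*}
\Theta_n\le C(\alpha+\vartheta_{j_1}+\vartheta_{j_2})=C(\alpha+\Theta_{n+1}-\Theta_n).
\end{equation*}
That is, $\Theta_n\le\frac C{C+1}(\alpha+\Theta_{n+1})$. Lemma \ref{lemSum} also gives $\Theta_{2K}\le C$. Iterating, we obtain $\Theta_K\le C\alpha+Ce^{-K/C}\le C\alpha$.

Over $2K\le j<4K$, the average of $\vartheta_j$ is thus at most $C\alpha/K\le C\alpha^{21/20}$, and that of $\sigma_j^2$ is at most $C\alpha$. Averaging \eqref{closing} and using the Cauchy--Schwarz inequality finishes the proof.
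\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}\label{s5.5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By \eqref{scalar}, $\psi(\lambda q+\eps)-\lambda q^2/4=\phi(\lambda)+\eps q/2+\rO(\eps^2)$. For admissible $\eps$, the sum rule \eqref{sumrule} at $t=\lambda$ and Proposition \ref{propCost} therefore give
\begin{equation*}
NM\big(F_{N,M}(\lambda)-\phi(\lambda)\big)=\frac{NM}4\int_0^\lambda\|\tR_{12}\|_2^2\,\de t+S_M+\rO(NM\eps\delta).
\end{equation*}
Average over $\eps=j\eta$ with $2K\le j<4K$. For these values, $\eps\delta\le C\alpha^{25/24}$. By Theorem \ref{thm2} and \eqref{intV}, the right-hand side becomes
\begin{equation*}
\binom M2\coff+M\cdiag+S_M+\rO(NM\alpha^{41/40}),
\end{equation*}
which is \eqref{main}. The last assertion of the theorem follows because $S_M\le M\ln(2M)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
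By Lemma \ref{lemDer}, $F_{N,M}'(\lambda)=\frac14\|\bR_{12}\|_2^2$ in the model \eqref{model}. The mean-square error in the statement equals $\rho^2+\rO(\alpha)-4F_{N,M}'(\lambda)$, where the $\rO(\alpha)$ term does not depend on $\lambda$. This error decreases with $\lambda$, so $F_{N,M}$ is nondecreasing and convex. By Theorem \ref{thm1}, it converges to the continuous function $\phi$ on a dense set, and hence everywhere. If the maximizer $q$ is unique, the envelope theorem gives $\phi'(\lambda)=q^2/4$. Convexity then implies $F_{N,M}'(\lambda)\to q^2/4$.
\end{proof}

\appendix
\section{Properties of the scalar channel}\label{appA}

Let $\mathsf m_r$ and $\mathsf v_r$ be the conditional mean and variance of $x_0$ given $\sqrt rx_0+z$. Repeated use of Lemma \ref{lemDer} shows that $\psi$ is smooth on $[0,\infty)$ with bounded derivatives, and that
\begin{equation*}
2\psi'(r)=\E[\mathsf m_r^2]<\rho,\qquad2\psi''(r)=\E[\mathsf v_r^2]>0 .
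\end{equation*}
The derivative $\partial_pF_1^{\mathrm{RS}}=\frac\lambda2(2\psi'(\lambda p)-p)$ thus vanishes at $p=0$ and is negative for $p\ge\rho$. Every maximizer $q$ is therefore a critical point, with $q=\E[\mathsf m^2]<\rho$ and $\partial_p^2F_1^{\mathrm{RS}}(q,\lambda)=\frac\lambda2(\lambda\gamma_2-1)\le0$. For regular $\lambda$, we get $\lambda\gamma_2<1$. The quadratic bound in \eqref{scalar} follows from Taylor's formula near $q$ and from compactness elsewhere.

Next, we show that $\lambda v\rho<1$ for regular $\lambda$. If $q=0$, then $v\rho=\rho^2=\gamma_2$ and there is nothing to prove. If $q>0$, the best linear estimator of $x_0$ at SNR $\lambda q$ has mean-square error $\rho/(1+\lambda q\rho)$. This estimator is unbounded, so it differs from the conditional mean, whose error is $v$. Hence $v(1+\lambda q\rho)<\rho$. Since $\rho-v=q$, this is the desired inequality.

Finally, we show that almost every $\lambda$ is regular. The function $\phi(\lambda)=\sup_{r\ge0}\{\psi(r)-r^2/(4\lambda)\}$ is convex in $1/\lambda$, and distinct maximizers give distinct subgradients. So the maximizer is unique outside a countable set. Suppose that the second derivative of the potential vanishes at a maximizer $q$. If $q=0$, then $\lambda=\rho^{-2}$. If $q>0$, then $r=\lambda q$ satisfies $2\psi'(r)/r=2\psi''(r)=1/\lambda$, so $1/\lambda$ is a critical value of the smooth function $r\mapsto2\psi'(r)/r$. By Sard's theorem, these values form a null set.

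\end{document}
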